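\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}

\title[Inverse random potential problem]{A short proof of stability for inverse scattering by a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the micro-correlation strength of a Gaussian random potential from one realization of the backscattered far field on a finite band of frequencies. Wang, Xu and Zhao obtained a probabilistic stability estimate for this problem, and we give a short proof of it. In the direct problem, one convolution inequality bounds all multiple scattering at once, and a Fredholm determinant clears the poles of the far field. The inverse problem then needs only two Gaussian moment computations and the two-constants theorem. The proof applies to covariance operators of every order $-m$ with $m>2$, in place of $14/5<m<4$, and it improves the probability bound.
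\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation with a random potential models waves in a medium whose fine structure is too irregular to be described point by point. The natural inverse problem is then to find a statistical parameter of the medium. Since a medium can seldom be resampled, the parameter should be computed from the waves scattered by a single realization.

For deterministic potentials, uniqueness and stability at a fixed frequency rest on complex geometric optics solutions \cite{SU,HH}. With many frequencies one can instead continue the data analytically to high frequency, where the Born approximation is accurate. Harmonic measure makes this continuation quantitative. See \cite{CIL,LZZ} for sources and \cite{QXZ} for potentials.

For random potentials, Lassas, P\"aiv\"arinta and Saksman \cite{LPS} introduced Gaussian fields whose covariance operator has principal symbol $h(x)|\xi|^{-m}$. In three dimensions, Caro, Helin and Lassas \cite{CHL} recovered $h$ almost surely from frequency-averaged correlations of the backscattered far field. They did so for $m=3$, and for $m>2$ in the Born approximation. The work closest to ours is that of Wang, Xu and Zhao \cite{WXZ}, who gave a probabilistic stability estimate from a finite band for $14/5<m<4$. Their proof divides the Born series into three parts. Single scattering is treated by a quantitative ergodic lemma. Double scattering is treated by mollification, fourth moments and an expansion of the covariance kernel. The remaining terms, and the continuation in frequency, require resolvent estimates for rough potentials.

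Our aim is a simpler proof. The main observation is that a realization satisfies $|\widehat V(\xi)|\le N(1+|\xi|)^{-b}$ for every $b<m/2$, and that this decay in the momentum transfer survives multiple scattering as soon as $b>1$. Hence everything beyond single scattering is smaller than $k^{-b}$ by a power of the frequency $k$. The proof of this fact is deterministic, takes absolute values throughout, and treats double scattering like every other term. We also multiply the far field by a Fredholm determinant, so that no resonance-free region is needed. All the randomness then enters through one random variable, to which Markov's inequality is applied once.

Several ingredients are borrowed. The averaged correlation is that of \cite{CHL}, and the plan of continuing first in the frequency and then in the Fourier variable is that of \cite{WXZ}. Weighted momentum-space estimates for potentials with $b>1$ go back to Faddeev \cite{F}, and estimates of this type were used for backscattering by Eskin and Ralston \cite{ER}. These authors handle the singular free resolvent by H\"older norms, which we avoid by truncating its kernel, as Vainikko \cite{V} does for numerical purposes. The use of determinants in scattering goes back to Jost and Pais \cite{JP}. Lemma \ref{lem:cont} is a variant of the slit-strip estimates in \cite{LZZ,QXZ}. The proof quotes only textbook results, and no lemma of \cite{CHL} or \cite{WXZ}.

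Section \ref{sec:main} states the problem and the theorem. Section \ref{sec:direct} contains the deterministic estimates for the far field, and Section \ref{sec:inverse} proves the theorem.

\section{Problem formulation and main result}\label{sec:main}

Let $D\subset\R^3$ be a bounded domain and let $V$ be supported in $D$. For $k>0$ and $\theta\in\Sp$, consider
\begin{equation}\label{eq:scat}
(\Delta+k^2+V)u=0\ \text{ in }\R^3,\qquad u=e^{ik\theta\cdot x}+u^{sc},
\end{equation}
where $u\in H^1_{loc}$ and $u^{sc}$ satisfies the Sommerfeld radiation condition. The backscattered far field $u^\infty(k,\theta)$ is defined by
\[
u^{sc}(-\rho\theta)=\rho^{-1}e^{ik\rho}\,u^\infty(k,\theta)+O(\rho^{-2}),\qquad\rho\to\infty .
\]
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ and $\jb{\xi}=1+|\xi|$. The pairing $\langle f,\phi\rangle$ is bilinear.

Fix $m>2$ and $r,M_1,M_2>0$. Let $V$ be a real centered generalized Gaussian field, almost surely supported in $D$. Its covariance operator is defined by $\langle C_V\phi,\psi\rangle=\E[\langle V,\phi\rangle\langle V,\psi\rangle]$. Following \cite{WXZ}, we write $V\in\mathcal V$ if $C_V$ is a classical pseudo-differential operator,
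\[
C_V\phi(x)=(2\pi)^{-3}\int e^{ix\cdot\xi}c_V(x,\xi)\widehat\phi(\xi)\dd\xi,
\]
with principal symbol $h(x)|\xi|^{-m}$, where $h\in C_0^\infty(D)$ and $0\le h\le M_1$, and if
\begin{equation}\label{eq:class}
\begin{aligned}
\|c_V(\cdot,\xi)\|_{C^1(D)}&\le M_1\jb{\xi}^{-m}&&(\xi\in\R^3),\\
\big|c_V(x,\xi)-h(x)|\xi|^{-m}\big|&\le M_1|\xi|^{-m-1}&&(x\in D,\ |\xi|\ge1).
\end{aligned}
\end{equation}
The function $h$ is the \emph{micro-correlation strength}. Put $\mathcal C_r=\{h:\|h\|_{H^r}\le M_2\}$.

Let $V_1,V_2\in\mathcal V$ be defined on one probability space, with any joint law. Denote their strengths by $h_j$ and their far fields by $u_j^\infty$. For $0<K_0<K$ the data discrepancy is
\[
\varepsilon^2=\sup_{K_0<k\le K,\ 0<\tau<1/2}\ \frac1k\int_k^{2k}\int_{\Sp}|s^mU(s,\theta,\tau)|^2\dd\sigma(\theta)\dd s,
\]
where
\[
U(s,\theta,\tau)=u_1^\infty(s,\theta)\overline{u_1^\infty(s+\tau,\theta)}-u_2^\infty(s,\theta)\overline{u_2^\infty(s+\tau,\theta)} .
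\]
We shall see that almost surely the far fields exist at all frequencies outside a discrete set, so $\varepsilon\in[0,\infty]$ is well defined.

Throughout, $C$ and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $m,r,D,M_1,M_2$. We fix the exponents
\begin{equation}\label{eq:exp}
\beta=\frac{\min\{m-2,2\}}{10},\qquad b=\frac m2-\beta,
\end{equation}
and note that $0<\beta\le1/5$ and $b\ge1+4\beta$.

\begin{theorem}\label{thm:main}
Let $m>2$, and let $V_1,V_2\in\mathcal V$ with $h_1,h_2\in\mathcal C_r$. Let $K\ge1$, $0<K_0<K$ and $M_0>0$. Then, on an event of probability at least $1-1/M_0$,
\begin{equation}\label{eq:main}
\|h_1-h_2\|_{L^2(\R^3)}^2\lesssim\left|\ln\left(\varepsilon^2+\frac{M_0}{(K\ln|\ln\varepsilon|)^{\beta}}\right)\right|^{-r}.
\end{equation}
\end{theorem}

As usual for a logarithmic modulus, nothing is asserted unless $\varepsilon<1/e$ and the argument of the outer logarithm is less than $1$. This reading is also needed in \cite{WXZ}, since $|\ln t|^{-r}$ tends to zero as $t\to\infty$. For $\varepsilon=0$ the right side of \eqref{eq:main} means $0$.

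\begin{remark}
Theorem 2.1 of \cite{WXZ} assumes in addition that $14/5<m<4$ and that $\E\|V_j\|_{W^{\alpha,p}}$ or $\E\|V_j\|_{L^\infty}$ is bounded. It states that, for some $\beta_1,\beta_2>0$,
\[
\|h_1-h_2\|_{L^2(\R^3)}^2\lesssim\left|\ln\left(C\varepsilon^2+\frac{M_0+K_0^{3+4\alpha}}{(K\ln|\ln\varepsilon|)^{\beta_1}}\right)\right|^{-\beta_2}
\]
with probability at least $1-M_0^{-1}-K^{-a(\epsilon)}-K_0^{-1/2}$, where $a(\epsilon)\in(0,1)$. For $K<1$ this probability bound is negative. For $K\ge1$ the statement follows from Theorem \ref{thm:main}, because $|\ln t|^{-r}$ increases on $(0,1)$. One may take $\beta_1=\beta$, $\beta_2=r$, any $C\ge1$, and any values of $\alpha$ and $a(\epsilon)$.
\end{remark}

\section{Direct scattering problem}\label{sec:direct}

This section is deterministic. Let $V$ be a distribution supported in $D$ such that, for some $N\ge1$,
\begin{equation}\label{eq:N}
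|\widehat V(\xi)|\le N\jb{\xi}^{-b},\qquad\xi\in\R^3 .
\end{equation}
Multiplication by $V$ is given by $\widehat{Vw}=(2\pi)^{-3}\widehat V*\widehat w$. It extends from test functions to a Hilbert--Schmidt operator $H^1\to H^{-1}$ with norm $O(N)$. Indeed, $\int|\eta|^{-2}|\eta+\zeta|^{-2}\dd\eta=C|\zeta|^{-1}$ by scaling, and $b>1$, so that
\[
\iint\frac{|\widehat V(\xi-\eta)|^2}{\jb{\xi}^2\jb{\eta}^2}\dd\xi\dd\eta\lesssim\int\frac{|\widehat V(\zeta)|^2}{|\zeta|}\dd\zeta\lesssim N^2 .
\]
The product $Vw$ is supported in $\overline D$ and depends only on $w$ near $\overline D$. This gives \eqref{eq:scat} its meaning for $u\in H^1_{loc}$, a class that contains the solutions considered in \cite{WXZ}.

Let $\Phi_z(x)=e^{iz|x|}/(4\pi|x|)$. Let $G_z$ be equal to $\Phi_z$ for $|x|<L:=1+\operatorname{diam}D$ and to zero elsewhere. If $f$ is supported in $\overline D$, then $G_z*f=\Phi_z*f$ near $\overline D$. In polar coordinates,
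\[
\widehat G_z(\eta)=\frac1{|\eta|}\int_0^Le^{izt}\sin(|\eta|t)\dd t .
\]
On the strip $\mathcal S=\{z:|\operatorname{Im}z|<2\}$ we have $\big|\int_0^Le^{izt}\dd t\big|\lesssim\jb{z}^{-1}$. Applying this at $z\pm|\eta|$, and using $|\sin t|\le|t|$ for the first entry of the minimum, we obtain
\begin{equation}\label{eq:G}
|\widehat G_z(\eta)|\lesssim\min\left\{1,\frac1{|\eta|\jb{|\eta|-|z|}}\right\}\lesssim\frac{\jb{z}}{\jb{\eta}^2},\qquad z\in\mathcal S .
\end{equation}
Therefore $T_zf:=V(G_z*f)$ defines a holomorphic family of Hilbert--Schmidt operators on $H^{-1}$, with
\begin{equation}\label{eq:HS}
\|T_z\|_{\HS}\lesssim N\jb{z},\qquad z\in\mathcal S .
\end{equation}

Fix $\chi\in C_0^\infty(\R^3)$ equal to $1$ near $\overline D$, and put $e_z=\chi e^{iz\theta\cdot x}$. For compactly supported $f$, the only outgoing solution of $(\Delta+k^2)v=-f$ is $\Phi_k*f$. Thus the relations $f=Vu$ and $u^{sc}=\Phi_k*f$ identify the solutions of \eqref{eq:scat} with the solutions $f\in H^{-1}$ of the Lippmann--Schwinger equation
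\begin{equation}\label{eq:LS}
f=Ve_k+T_kf .
\end{equation}
The far field is given by $4\pi u^\infty(k,\theta)=\widehat f(-k\theta)=\langle f,e_k\rangle$.

The first lemma is the key estimate.

\begin{lemma}\label{lem:born}
There is a constant $C_0\ge1$ such that, if $k^{3\beta}\ge C_0N$, then every eigenvalue of $T_k$ has modulus at most $1/2$, and
\[
|4\pi u^\infty(k,\theta)-\widehat V(-2k\theta)|\lesssim N^2k^{-b-3\beta},\qquad\theta\in\Sp .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\R^3$ and $\rho>0$. If $\rho\vartheta_0$ is a point of $\rho\Sp$ nearest to $\zeta$, then $|\rho\vartheta-\zeta|\ge\rho|\vartheta-\vartheta_0|/2$ for all $\vartheta\in\Sp$. Since $1+4\beta\le b$ and $1+4\beta<2$, it follows that $\int_{\Sp}\jb{\rho\vartheta-\zeta}^{-b}\dd\sigma(\vartheta)\lesssim\rho^{-1-4\beta}$. By \eqref{eq:G} and $\jb{t}\ge|t|^{1-\beta}$,
\[
\int\frac{|\widehat G_k(\eta)|}{\jb{\eta-\zeta}^b}\dd\eta\lesssim\int_0^\infty\frac{\mathrm d\rho}{\rho^{4\beta}|\rho-k|^{1-\beta}}=Ck^{-3\beta}.
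\]
For any three points $\xi,\eta,\zeta$, one of $\jb{\xi-\eta}$ and $\jb{\eta-\zeta}$ is at least $\jb{\xi-\zeta}/2$. Hence
\begin{equation}\label{eq:key}
\int\frac{|\widehat G_k(\eta)|}{\jb{\xi-\eta}^b\jb{\eta-\zeta}^b}\dd\eta\lesssim\frac{k^{-3\beta}}{\jb{\xi-\zeta}^b},\qquad\xi,\zeta\in\R^3 .
\end{equation}

Define
\[
\|f\|_*=\int\frac{|\widehat G_k(\eta)\widehat f(\eta)|}{\jb{\eta+k\theta}^b}\dd\eta .
\]
This is finite on $H^{-1}$ by \eqref{eq:G} and the Cauchy--Schwarz inequality. It is a norm, because the real analytic function $\widehat G_k$ is nonzero almost everywhere. By \eqref{eq:N},
\[
|\widehat{T_kf}(\eta)|\le N\int\frac{|\widehat G_k(\xi)\widehat f(\xi)|}{\jb{\xi-\eta}^b}\dd\xi,\qquad
|\widehat{Ve_k}(\eta)|=|\widehat V(\eta-k\theta)|\le\frac N{\jb{\eta-k\theta}^b}.
\]
Tonelli's theorem and \eqref{eq:key} with $\zeta=-k\theta$ now give
\[
\|T_kf\|_*\le CNk^{-3\beta}\|f\|_*,\qquad\|Ve_k\|_*\lesssim Nk^{-b-3\beta}.
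\]
Choose $C_0$ so that $CNk^{-3\beta}\le1/2$. The bound on the eigenvalues follows. As $T_k$ is compact, \eqref{eq:LS} has a unique solution $f$, and $\|f\|_*\le2\|Ve_k\|_*$. Finally,
\[
|4\pi u^\infty(k,\theta)-\widehat V(-2k\theta)|=|\widehat{T_kf}(-k\theta)|\le N\|f\|_*\lesssim N^2k^{-b-3\beta}.\qedhere
\]
\end{proof}

Next we clear the poles of the far field, using the following classical facts \cite[\S XI.6]{DS}, \cite[Chapter 9]{S}. The eigenvalues $\lambda_n$ of a Hilbert--Schmidt operator $T$, counted with algebraic multiplicity, satisfy $\sum|\lambda_n|^2\le\|T\|_{\HS}^2$. The determinant $\det_2(I-T)=\prod(1-\lambda_n)e^{\lambda_n}$ is holomorphic in $T$ and is nonzero exactly when $I-T$ is invertible. In that case Carleman's inequalities hold:
\begin{equation}\label{eq:carleman}
|{\det}_2(I-T)|\le e^{\|T\|_{\HS}^2/2},\qquad\|{\det}_2(I-T)\,(I-T)^{-1}\|\le e^{(1+\|T\|_{\HS}^2)/2}.
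\end{equation}

\begin{lemma}\label{lem:det}
There are continuous functions $d(z)$ and $p(z,\theta)$, holomorphic in $z\in\mathcal S$, such that
\begin{enumerate}
\item[(i)] $|d(z)|+|p(z,\theta)|\le\exp(CN^2\jb{z}^2)$ for $z\in\mathcal S$ and $\theta\in\Sp$;
\item[(ii)] $|d(k)|\ge\exp(-CN^2k^2)$ if $k^{3\beta}\ge C_0N$;
\item[(iii)] for $k>0$ outside the discrete set of zeros of $d$, problem \eqref{eq:scat} has a unique solution, and $p(k,\theta)=d(k)u^\infty(k,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(z)=\det_2(I-T_z)$. Since $|(1-\lambda)e^\lambda|\ge e^{-|\lambda|^2}$ for $|\lambda|\le1/2$, Lemma \ref{lem:born} and \eqref{eq:HS} give (ii). In particular the zeros of $d$ are isolated. By \eqref{eq:carleman}, they are removable singularities of $d(z)(I-T_z)^{-1}$. Set
\[
p(z,\theta)=\frac1{4\pi}\big\langle d(z)(I-T_z)^{-1}Ve_z,\,e_z\big\rangle .
\]
Then (iii) follows from \eqref{eq:LS}, and (i) follows from \eqref{eq:HS}, \eqref{eq:carleman} and $\|e_z\|_{H^1}\lesssim\jb{z}$.
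\end{proof}

\section{Stability for the inverse random potential problem}\label{sec:inverse}

\subsection{Analysis of the single scattering term}

For $V\in\mathcal V$ put $B(s,\theta)=\widehat V(-2s\theta)$ and
\begin{gather*}
N=\max\Big\{1,\ \sup_{\xi}\jb{\xi}^b|\widehat V(\xi)|\Big\},\\
Y(k,\theta,\tau)=\frac1k\int_k^{2k}(2s)^mB(s,\theta)\overline{B(s+\tau,\theta)}\dd s-\widehat h(2\tau\theta).
\end{gather*}

\begin{lemma}\label{lem:gauss}
We have $\E N^6\lesssim1$. Moreover, $\E|Y(k,\theta,\tau)|^2\lesssim1/k$ for $k\ge1$, $\theta\in\Sp$ and $0<\tau<1/2$.
\end{lemma}

\begin{proof}
Since $C_V\phi=C_V(\chi\phi)$, we have $c_V(x,\eta)e^{i\eta\cdot x}=C_V(\chi e^{i\eta\cdot x})$, and this smooth function vanishes outside $\overline D$. As $V$ is real,
\begin{equation}\label{eq:cov}
\E\big[\widehat V(\xi)\overline{\widehat V(\eta)}\big]=\int c_V(x,\eta)e^{i(\eta-\xi)\cdot x}\dd x=O\big(\jb{\eta}^{-m}\jb{\xi-\eta}^{-1}\big),
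\end{equation}
where the bound comes from \eqref{eq:class} and one integration by parts.

Let $q=4/\beta>6$. We have $\widehat V=(2\pi)^{-3}\widehat\chi*\widehat V$ and $\jb{\xi}\le\jb{\xi-\eta}\jb{\eta}$, so H\"older's inequality gives $N\lesssim1+\|\jb{\cdot}^b\widehat V\|_{L^q}$. Since $\widehat V(\eta)$ is Gaussian, \eqref{eq:cov} yields $\E|\widehat V(\eta)|^q\lesssim\jb{\eta}^{-qm/2}$. Therefore
\[
\E N^q\lesssim1+\int\jb{\eta}^{-q\beta}\dd\eta\lesssim1 .
\]

We now omit $\theta$ from the notation. By \eqref{eq:cov} and \eqref{eq:class},
\[
(2s)^m\,\E\big[B(s)\overline{B(s+\tau)}\big]=\widehat h(2\tau\theta)+O(1/s),\qquad s\ge1,
\]
so $\E Y=O(1/k)$. By Isserlis' formula for Gaussian fourth moments, the covariance of $B(s)\overline{B(s+\tau)}$ and $B(t)\overline{B(t+\tau)}$ equals
\[
\E\big[B(s)\overline{B(t)}\big]\,\E\big[\overline{B(s+\tau)}B(t+\tau)\big]+\E\big[B(s)B(t+\tau)\big]\,\E\big[\overline{B(s+\tau)B(t)}\big].
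\]
For $s,t\in[k,2k]$, each of the four factors is $O(k^{-m}\jb{s-t}^{-1})$. This follows from \eqref{eq:cov}, together with $\overline{B(t)}=B(-t)$ and $s+t+\tau\ge|s-t|$ for the last two. Hence the variance of $Y$ is at most $Ck^{-2}\int_k^{2k}\int_k^{2k}\jb{s-t}^{-2}\dd s\dd t\lesssim1/k$.
\end{proof}

In particular \eqref{eq:N} holds almost surely, and Section \ref{sec:direct} applies to almost every realization.

\subsection{Analytic continuation}

One lemma serves for both the frequency and the Fourier variable. We use the two-constants theorem \cite[\S4.3]{R}: if $F$ is holomorphic with $|F|\le1$ in a simply connected proper subdomain of the plane, and $\limsup|F|\le\delta\le1$ along a boundary arc of harmonic measure $\mu(z)$, then $|F(z)|\le\delta^{\mu(z)}$.

\begin{lemma}\label{lem:cont}
Let $g$ be holomorphic in $\mathcal S$ and nonnegative on $\R$, and suppose that $|g(x+iy)|\le e^{A(1+x^2)}$ in $\mathcal S$ for some $A\ge1$. If $0<\ell\le1$ and $\int_0^\ell g\le\delta\le1$, then
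\[
\int_0^xg\le e^{2A(5+x^2)}\,\delta^{\ell e^{-x}},\qquad x\ge\ell .
\]
\end{lemma}

\begin{proof}
Put $F(z)=e^{-2A(5+z^2)}\int_0^zg$. For $z=x+iy\in\mathcal S$ we have $|z|\le e^{1+x^2}$ and $\operatorname{Re}(5+z^2)\ge1+x^2$. Thus $|F|\le1$ in $\mathcal S$, while $|F|\le\delta$ on $[0,\ell]$. The case $x=\ell$ is clear, so let $x>\ell$.

The function $(\sinh^2z-\sinh^2\ell)^{1/2}$ maps the slit half-strip
\[
\{\operatorname{Re}z>0,\ |\operatorname{Im}z|<\pi/2\}\setminus(0,\ell]
\]
conformally onto the right half-plane. The two sides of the slit go to the segment between $\pm i\sinh\ell$. Harmonic measure in a half-plane is the subtended angle divided by $\pi$, so the slit has harmonic measure
\[
\mu(x)=\frac2\pi\arcsin\frac{\sinh\ell}{\sinh x}\ge\ell e^{-x}.
\]
Hence $|F(x)|\le\delta^{\ell e^{-x}}$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $h\in C_0^\infty(D)$ be real with $\|h\|_{H^r}\le2M_2$. If $\int_{|\xi|<1}|\widehat h|^2\lesssim X$ with $0<X<1$, then $\|h\|_{L^2}^2\lesssim|\ln X|^{-r}$.
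\end{lemma}

\begin{proof}
Let $C_1\ge1$ be the constant in the hypothesis. For $R\ge1$ put
\[
g(z)=C_1^{-1}R^3z^2\int_{\Sp}\widehat h(Rz\theta)\,\widehat h(-Rz\theta)\dd\sigma(\theta),
\]
so that $C_1\int_0^xg=\int_{|\xi|<Rx}|\widehat h|^2$. Since $|\widehat h(\pm Rz\theta)|\le e^{CR}$ on $\mathcal S$, Lemma \ref{lem:cont} applies with $A=CR$, $\ell=1/R$, $\delta=X$ and $x=1$. Using the $H^r$ bound for $|\xi|\ge R$, we get
\[
\|h\|_{L^2}^2\lesssim\exp\Big(C_2R-\frac{|\ln X|}{eR}\Big)+R^{-2r}
\]
with a constant $C_2>0$. Take $R^2=|\ln X|/(2eC_2)$. If $R\ge1$, the right side equals $e^{-C_2R}+R^{-2r}\lesssim R^{-2r}$. If $R<1$, then $\|h\|_{L^2}^2\lesssim1\le R^{-2r}$ anyway.
\end{proof}

\subsection{Proof of the main theorem}

An index $j=1,2$ refers to the potential $V_j$. Put $h=h_1-h_2$ and $N=\max\{N_1,N_2\}$. Let $\|\cdot\|$ be the $L^2$ norm in the variables $(\theta,\tau)\in\Sp\times(0,1/2)$, and set
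\[
\kappa=\|\widehat h(2\tau\theta)\|,\qquad E(k)^2=\frac1k\int_k^{2k}\|s^mU(s)\|^2\dd s .
\]
Then $\int_{|\xi|<1}|\widehat h|^2\le2\kappa^2\lesssim1$ and $E(K)\le\varepsilon$. With $\mathcal K=\{K,2K,4K,\dots\}$, define $Z\ge1$ by
\[
Z^2=N^6+\sum_{k\in\mathcal K}k^{1/2}\big(\|Y_1(k)\|^2+\|Y_2(k)\|^2\big).
\]
Since $K\ge1$, Lemma \ref{lem:gauss} gives $\E Z^2\lesssim1$. By Markov's inequality,
\begin{equation}\label{eq:event}
Z^2\le M_0\,\E Z^2\lesssim M_0
\end{equation}
on an event of probability at least $1-1/M_0$. The rest of the proof is deterministic. Fix a realization with $Z<\infty$ and $\varepsilon<1/e$. Call $k\in\mathcal K$ \emph{large} if $k^{3\beta}\ge C_0N$. In that case $N\le k$.

\medskip
\emph{Step 1. For large $k$,}
\begin{equation}\label{eq:step1}
\kappa\lesssim E(k)+Zk^{-\beta}.
\end{equation}
For $s\ge k$ we have $|B_j(s)|\le Ns^{-b}$, and Lemma \ref{lem:born} gives
\[
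|4\pi u_j^\infty(s)-B_j(s)|\lesssim N^2s^{-b-3\beta}\le Ns^{-b}.
\]
Since $m-2b-3\beta=-\beta$, it follows that
\[
s^m\big|16\pi^2u_j^\infty(s)\overline{u_j^\infty(s+\tau)}-B_j(s)\overline{B_j(s+\tau)}\big|\lesssim N^3s^{-\beta}.
\]
Averaging over $[k,2k]$ and subtracting, we obtain
\[
\widehat h(2\tau\theta)=\frac{16\pi^2}k\int_k^{2k}(2s)^mU(s)\dd s-Y_1(k)+Y_2(k)+O(N^3k^{-\beta}).
\]
Now \eqref{eq:step1} follows from the Cauchy--Schwarz inequality and $\|Y_j(k)\|\le Zk^{-1/4}\le Zk^{-\beta}$.

\medskip
\emph{Step 2. For large $k$,}
\begin{equation}\label{eq:step2}
E(k)^2\le e^{Ck^6}\varepsilon^{2e^{-2k}}.
\end{equation}
Write $F^*(z)=\overline{F(\bar z)}$. With the functions of Lemma \ref{lem:det}, put
\[
Q_j(z)=d_j(z)d_j^*(z+\tau),\qquad P_j(z)=p_j(z)p_j^*(z+\tau),\qquad W=P_1Q_2-P_2Q_1 .
\]
These functions are holomorphic in $\mathcal S$, and $W=Q_1Q_2U$ almost everywhere on $(0,\infty)$. Since $N\le k$, Lemma \ref{lem:det} gives, uniformly in $\theta$ and $\tau$,
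\[
|W|+|Q_1Q_2|\le e^{Ck^2\jb{z}^2}\ \text{ on }\mathcal S,\qquad|Q_1Q_2|\ge e^{-Ck^4}\ \text{ on }[k,2k].
\]
Let
\[
g(z)=e^{-A}\int_0^{1/2}\int_{\Sp}W(K+z)W^*(K+z)\dd\sigma(\theta)\dd\tau,
\]
where $A$ is a sufficiently large constant multiple of $k^4$. Because $K\le k$, we have $|g(x+iy)|\le e^{A(1+x^2)}$ in $\mathcal S$. Because $[K,K+1]\subset[K,2K]$ and $K\ge1$, we also have
\[
\int_0^1g\le e^{-A}e^{Ck^4}K\,E(K)^2\le\varepsilon^2 .
\]
Lemma \ref{lem:cont} with $\ell=1$ and $x=2k-K$ yields
\[
\int_K^{2k}\|W(s)\|^2\dd s\le e^{Ck^6}\varepsilon^{2e^{-2k}}.
\]
Together with the lower bound for $|Q_1Q_2|$ on $[k,2k]$, this proves \eqref{eq:step2}.

\medskip
\emph{Step 3. Choice of the frequency.}
If $\varepsilon=0$, let $k\to\infty$ in \eqref{eq:step1} and \eqref{eq:step2}. Then $\kappa=0$, and $h=0$ because $\widehat h$ is analytic.

Otherwise put $\Lambda=\ln|\ln\varepsilon|>0$, and let $k$ be the greatest element of $\mathcal K$ not exceeding $\max\{K,\Lambda/3\}$. Then $k\ge K$ and $k>\Lambda/6$, so $k^2\ge K\Lambda/6$. We claim that
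\[
\kappa\lesssim\varepsilon+Zk^{-\beta}.
\]
If $k$ is not large, then $Zk^{-\beta}\ge Nk^{-3\beta}\ge1/C_0$, and the claim holds because $\kappa\lesssim1$. If $k$ is large and $k=K$, it follows from \eqref{eq:step1} and $E(K)\le\varepsilon$. If $k$ is large and $k>K$, then $|\ln\varepsilon|\ge e^{3k}$. In this case \eqref{eq:step2} gives $E(k)^2\le\exp(Ck^6-2e^k)\lesssim k^{-2\beta}$, and \eqref{eq:step1} applies again.

On the event \eqref{eq:event} we therefore have
\[
\int_{|\xi|<1}|\widehat h|^2\le2\kappa^2\lesssim\varepsilon^2+\frac{M_0}{(K\ln|\ln\varepsilon|)^\beta},
\]
and Lemma \ref{lem:fourier} gives \eqref{eq:main}. \qed

\section{Conclusion}

The stability estimate of \cite{WXZ} follows from the convolution inequality \eqref{eq:key}, two Gaussian moment bounds and classical complex analysis. The proof works for all $m>2$, which is the range in which \cite{CHL} treated the Born approximation in three dimensions. It also shows that, for these $m$ and any band with $K\ge1$, distinct strengths almost surely produce distinct data. The argument stops at $m=2$, because the integral in \eqref{eq:key} no longer gains a power of $k$ when $b\le1$. We make no claim that the modulus of continuity in \eqref{eq:main} is optimal.

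\end{document}
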